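# A short proof of the existence and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic-elliptic chemotaxis system

$$u_t=u_{xx}-\chi(u^mv_x)_x+u(1-u^\alpha),\qquad 0=v_{xx}-v+u^\gamma,\qquad x\in\mathbb R,$$

with $m,\alpha,\gamma\ge1$. W. Shen recently constructed traveling waves from $(1,1)$ to $(0,0)$ with a precise exponential tail in two regimes: $\chi\le0$ with speed above an explicit threshold, and small $\chi\ge 0$ with speed above $2$. In the first regime the waves are monotone. We give a short proof of this theorem, in its full range, that uses no parabolic theory. The wave is a fixed point of an explicit convolution operator cut off between two barriers, and convexity shows that the cut-off is inactive. Monotonicity follows by comparing two points, and holds for every wave when $\chi\le0$. As a supplement, we derive uniqueness and stability of fast waves from one weighted energy inequality.

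**Keywords.** Traveling waves, chemotaxis, logistic type source, monotonicity, uniqueness, stability.

**AMS Subject Classification (2020):** 35C07, 35B35, 35K57, 92C17.

## 1 Introduction

### 1.1 Overview

We study fronts of the system

$$\begin{cases}u_t=u_{xx}-\chi(u^mv_x)_x+u(1-u^\alpha),&x\in\mathbb R,\\ 0=v_{xx}-v+u^\gamma,&x\in\mathbb R,\end{cases}\tag{1.1}$$

where $m,\alpha,\gamma\ge1$ throughout. Here $u$ is the density of a population and $v$ is a signal that it secretes. The signal attracts if $\chi>0$ and repels if $\chi<0$.

A *traveling wave with speed $c$* is a solution $(U(x-ct),V(x-ct))$ whose profiles are positive $C^2$ functions with

$$U''+cU'-\chi(U^mV')'+U(1-U^\alpha)=0,\qquad V''-V+U^\gamma=0,\tag{1.2}$$

$$(U,V)(-\infty)=(1,1),\qquad (U,V)(+\infty)=(0,0).\tag{1.3}$$

For $\chi=0$ we have the Fisher-KPP equation [3, 8], whose waves exist exactly for $c\ge2$. For $\chi\neq0$ the equation for $u$ is nonlocal and has no general comparison principle. The earlier results closest to ours are the following.

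- (*The case $m=\alpha=\gamma=1$.*) Waves were constructed in [6, 7, 11, 12, 13], among other works. Griette, Henderson and Turanova [5] showed that strong repulsion increases the speed. They also proved a partial monotonicity result and constructed particular monotone waves.

- (*General exponents.*) The main theorem of Shen [15, Theorem 1.1] gives existence, the decay rate and, for $\chi\le0$, monotonicity. Two companion theorems treat stability and uniqueness for large speeds. According to [15, Remark 1.5], Z.-A. Wang has announced other proofs of monotonicity and stability when $m=\alpha=\gamma=1$.

The proof in [15], the only one we know for general exponents, follows the scheme of [12, 13]. One freezes the signal, solves a nonlinear parabolic problem, lets $t\to\infty$, and applies Schauder's theorem to the resulting limit map. Monotonicity is propagated by the differentiated parabolic equation. The limit at $-\infty$ is deduced from the global stability of $(1,1)$, which needs a separate study of the Cauchy problem.

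Our aim is to prove the same theorem without any of these evolution problems. The simplifications are as follows.

- (*An explicit fixed point map.*) We keep the chemotactic term in divergence form and invert $1-\partial_x^2$ in both equations. Cutting off between the barriers makes the invariant set automatic, and continuity and compactness are read off from the formula.

- (*The left limit from the profile equation.*) It suffices to evaluate (1.2) at local maxima and minima.

- (*Monotonicity from two points.*) Convolution with a probability kernel cannot increase the largest rise of a function. For $\chi\le0$, equation (1.2) would force such an increase unless $U$ is monotone.

### 1.2 Statements of the main results

For $\chi<1$ and $c>2$ put

$$\chi_+=\max\{\chi,0\},\qquad M=(1-\chi_+)^{-1/\alpha},\qquad \kappa=\frac{c-\sqrt{c^2-4}}2 .$$

Thus $0<\kappa<1$ and $c=\kappa+1/\kappa$.

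**Proposition 1.1** (Monotonicity). *If $\chi\le0$, every traveling wave, of any speed, satisfies $U'\le0$ and $V'\le0$.*

**Theorem 1.1** (Existence of traveling waves). *Assume one of the following.*

**(H1)** *$\chi\le0$, $\alpha\le m+\gamma-1$, and*
$$c>\max\Big\{m+\frac1m,\ s+\frac1s\Big\},\qquad s=\sqrt{\gamma^2+\gamma^2|\chi|+m\gamma|\chi|}.$$

**(H2)** *$0\le\chi<\min\big\{\frac12,\frac{2\gamma+2}{2\gamma+m+1}\big\}$, $\alpha=m+\gamma-1$, and $c>2$.*

*Then there is a traveling wave with speed $c$ such that*

$$0<U(x)<\min\{M,e^{-\kappa x}\}\qquad\forall\,x\in\mathbb R,\tag{1.4}$$

*and, for every $\kappa_1$ with $\kappa<\kappa_1<\min\{(1+\alpha)\kappa,1\}$,*

$$\lim_{x\to\infty}e^{(\kappa_1-\kappa)x}\Big(\frac{U(x)}{e^{-\kappa x}}-1\Big)=0.\tag{1.5}$$

*Under* (H1), *$U'\le0$ and $V'\le0$.*

The next two results are supplements, and Theorem 1.1 does not depend on them. In the coordinate moving with speed $c$, system (1.1) reads

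$$u_t=u_{xx}+cu_x-\chi(u^mv_x)_x+u(1-u^\alpha),\qquad 0=v_{xx}-v+u^\gamma.\tag{1.6}$$

By a solution of (1.6) we mean a nonnegative pair that is classical for $t>0$, and continuous and bounded on each strip $[0,T]\times\mathbb R$. We use the following assumption.

**(H3)** *Either $\chi\le0$, or $0<\chi<1$ and $\alpha=m+\gamma-1$. Moreover, for some $\theta\in(0,1)$,*
$$c>c_\theta:=\theta+\frac1\theta\Big(1+\frac{|\chi|B_M}{2}\Big)^2,\qquad\text{where }\ B_N:=N^{m+\gamma-1}\Big(m+\frac{\gamma}{1-\theta}\Big).$$

Note that (H3) implies $\kappa<\theta$.

**Theorem 1.2** (Stability). *Assume* (H3). *Let $(U,V)$ be a traveling wave with speed $c$ and $U\le M$. Let $\kappa<\eta\le\theta$, and let $(u,v)$ solve* (1.6) *with $e^{\eta x}(u(0,\cdot)-U)\in L^2(\mathbb R)$. Then the following hold as $t\to\infty$.*

(1) $\int_{\mathbb R}e^{2\eta x}|u(t,x)-U(x)|^2dx\to0$.

(2) *If also $\chi<\frac12$ and $\liminf_{x\to-\infty}u(0,x)>0$, then $\sup_x|u(t,x)-U(x)|\to0$.*

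**Theorem 1.3** (Uniqueness). *Assume* (H3). *Two traveling waves with speed $c$ that satisfy* (1.4), *and* (1.5) *for some $\kappa_1>\kappa$, coincide.*

### 1.3 Remarks

**Remark 1.1.** *Comparison with the statements in* [15].

(1) (*Existence.*) Theorem 1.1 contains [15, Theorem 1.1]. Hypothesis (H1) is the same as there. In (H2), that theorem has the smaller or equal number $\chi^*=\frac{2m+2\gamma}{m^2+m+2\gamma}$ in place of $\frac{2\gamma+2}{2\gamma+m+1}$, although the latter appears in the introduction of [15]. The restriction $\kappa_1<m\kappa+\frac12$ imposed there is not needed.

(2) (*Stability and uniqueness.*) For $\chi\ne0$ take $\theta=(1+|\chi|^{1/6})^{-1}$. Then $c_\theta=2+O(|\chi|^{1/3})$ as $\chi\to0$, so $\max\{c_\theta,\gamma+1/\gamma\}$ can serve as the threshold $c^{**}$ of [15, Theorems 1.2 and 1.3]. For $\chi=0$, every $\theta\in(\kappa,1)$ is admissible. Our weight is attached to the moving coordinate, as it is in the proof in [15].

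One assertion of the stability theorem in [15] is not proved here, namely uniform convergence when $\frac12\le\chi<\chi^*$. The argument given there uses the stability of $(1,1)$, which is established there only for $\chi<\frac12$.

**Remark 1.2.** *Origin of the techniques.*

(1) (*Barriers.*) The barriers are the classical ones for KPP problems, used for chemotaxis in [12, 13, 15]. The computation in Lemma 4.1 is essentially that of [13, 15]. In Lemma 4.2, one estimate replaces the case distinctions of [15].

(2) (*Fixed point.*) Applying Schauder's theorem to an integral form of a wave equation is standard; see [10]. Truncation between barriers is a classical device for boundary value problems [2]. What we add is their combination with the divergence form, which removes the need for any order-preserving or Lipschitz property of the map.

(3) (*Other ingredients.*) Our treatment of the left limit is a stationary version of the rectangle argument of [4, 16]. Proposition 1.1 is an instance of the familiar method of doubling variables. Weighted norms for the stability of fronts go back to [14], and the energy identity with a Lipschitz weight is of Agmon's type [1].

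Section 2 contains two elementary lemmas. Proposition 1.1 is proved in Section 3 and Theorem 1.1 in Section 4. Section 5 is devoted to Theorems 1.2 and 1.3.

## 2 Preliminary lemmas

### 2.1 The equation $v''-v+h=0$

Let $K(x)=\frac12e^{-|x|}$. For bounded continuous $h$, write $K*h=L+R$, where

$$L(x)=\frac12\int_0^\infty e^{-r}h(x-r)\,dr,\qquad R(x)=\frac12\int_0^\infty e^{-r}h(x+r)\,dr.$$

Since $L'=\frac h2-L$ and $R'=R-\frac h2$, we have

$$(K*h)'=R-L,\qquad (K*h)''=K*h-h.\tag{2.1}$$

So $K*h$ is the unique bounded solution of $v''-v+h=0$. In particular, $V=K*U^\gamma$ for every traveling wave.

**Lemma 2.1.**

(1) *$|K*h|$ and $|(K*h)'|$ are at most $K*|h|\le\sup|h|$.*

(2) *If $0\le h\le e^{-\beta x}$ with $\beta>0$, then $R\le\frac{e^{-\beta x}}{2(1+\beta)}$. If also $\beta<1$, then $L\le\frac{e^{-\beta x}}{2(1-\beta)}$.*

(3) *At either end of $\mathbb R$, all limit points of $K*h$ lie between $\liminf h$ and $\limsup h$.*

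(4) *If $h_n\to h$ boundedly and locally uniformly, then $K*h_n\to K*h$ and $(K*h_n)'\to(K*h)'$ in the same sense.*

*Proof.* Parts (1) and (2) follow from the formulas for $L$ and $R$, and (3) is Fatou's lemma. Part (4) follows from dominated convergence and the uniform bounds on $L'$ and $R'$. ∎

### 2.2 A convexity lemma

**Lemma 2.2.** *Let $z$ be bounded and continuous on $\mathbb R$, and strictly convex on every interval on which it is positive. Then $z\le0$.*

*Proof.* Let $I$ be a component of $\{z>0\}$, so that $z$ vanishes at the finite endpoints of $I$. By convexity, $z\le0$ on $I$ if $I$ is bounded, $z$ is unbounded if $I$ is a half-line, and $z$ is constant if $I=\mathbb R$. Each case is a contradiction. ∎

## 3 Monotonicity of traveling waves and proof of Proposition 1.1

For any $\chi$, a positive solution of (1.2) satisfies

$$\frac{U''}{U}=U^\alpha-1+\chi U^{m-1}(V-U^\gamma)\qquad\text{wherever }U'=0.\tag{3.1}$$

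*Proof of Proposition 1.1.* First, $U\le1$. Otherwise $U$ has a global maximum larger than $1$. There $V\le U^\gamma$, and (3.1) gives $U''>0$, which is impossible.

Next, suppose that the largest rise

$$\rho=\sup_{x\le y}\big(U^\gamma(y)-U^\gamma(x)\big)$$

is positive. If $U^\gamma(y)-U^\gamma(x)\ge\rho/2$, then $U^\gamma(y)\ge\rho/2$ and $U^\gamma(x)\le1-\rho/2$. By (1.3), such pairs $x\le y$ form a bounded set. So the supremum is attained at some $x<y$. Then $x$ is a local minimum of $U$, $y$ is a local maximum, and $U(x)<U(y)$.

The function $f(r)=(1-r^\alpha)/r^{m-1}$ is strictly decreasing on $(0,1]$. Applying (3.1) at $x$ and at $y$ gives

$$|\chi|\,(U^\gamma-V)(x)\ \ge\ f(U(x))\ >\ f(U(y))\ \ge\ |\chi|\,(U^\gamma-V)(y).$$

Hence $|\chi|\,(V(y)-V(x)-\rho)>0$. However,

$$V(y)-V(x)=\int_{\mathbb R}K(r)\big(U^\gamma(y-r)-U^\gamma(x-r)\big)\,dr\le\rho .$$

This contradiction shows that $U$ is nonincreasing, and then so is $V=K*U^\gamma$. ∎

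## 4 Existence of traveling waves and proof of Theorem 1.1

In this section we assume (H1) or (H2). In both cases $\alpha\le m+\gamma-1$ and $\chi_+M^\alpha<1$.

### 4.1 Super- and sub-solutions

For a positive $C^2$ function $\varphi$ define

$$\mathcal A[\varphi;v]=\varphi''+c\varphi'-\chi m\varphi^{m-1}\varphi'v'-\chi\varphi^m(v-\varphi^\gamma)+\varphi(1-\varphi^\alpha).$$

If $v=K*u^\gamma$ and $u=\varphi$ on an open interval, then $v''=v-\varphi^\gamma$ there. On that interval, therefore,

$$\mathcal A[\varphi;v]=\varphi''+(c\varphi-\chi\varphi^mv')'+\varphi(1-\varphi^\alpha).\tag{4.1}$$

Put $U^+=\min\{M,e^{-\kappa x}\}$. In the next two lemmas, $u$ is any continuous function with $0<u\le U^+$, and $v=K*u^\gamma=L+R$.

**Lemma 4.1** (Super-solutions).

(1) *$\mathcal A[e^{-\kappa x};v]<0$ wherever $e^{-\kappa x}\le M$.*

(2) *$\mathcal A[M;v]\le0$ on $\mathbb R$, with strict inequality if $\chi\ne0$.*

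*Proof.* (1) Let $\varphi=e^{-\kappa x}$. Since $\varphi''+c\varphi'+\varphi=0$, (2.1) gives

$$\mathcal A[\varphi;v]=\chi\varphi^m\big(\varphi^\gamma-(1+m\kappa)L-(1-m\kappa)R\big)-\varphi^{1+\alpha}.$$

We bound $L$ and $R$ by Lemma 2.1(2) with $\beta=\gamma\kappa$.

**Case 1.** (H1) holds. The condition on $c$ says that $m\kappa<1$ and $s\kappa<1$, and so $\gamma\kappa<1$. Thus

$$\begin{aligned}\mathcal A[\varphi;v]&\le|\chi|\Big(\frac{1+m\kappa}{2(1-\gamma\kappa)}+\frac{1-m\kappa}{2(1+\gamma\kappa)}-1\Big)\varphi^{m+\gamma}-\varphi^{1+\alpha}\\&=\frac{|\chi|\gamma(m+\gamma)\kappa^2}{1-\gamma^2\kappa^2}\,\varphi^{m+\gamma}-\varphi^{1+\alpha}.\end{aligned}$$

The last fraction is less than $1$ because $s\kappa<1$. Also $\varphi^{m+\gamma}\le\varphi^{1+\alpha}$ where $\varphi\le M=1$. This proves the claim.

**Case 2.** (H2) holds. We drop the term containing $L$ and use $\kappa<1$ to get

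$$\frac{\mathcal A[\varphi;v]}{\varphi^{1+\alpha}}\le\chi\Big(1+\frac{(m\kappa-1)_+}{2(1+\gamma\kappa)}\Big)-1\le\chi\Big(1+\frac{m-1}{2(1+\gamma)}\Big)-1<0 .$$

(2) If $\chi\le0$, then $\mathcal A[M;v]=|\chi|(v-1)$ and $v<1$. If $\chi>0$, then $\mathcal A[M;v]=-\chi M^mv$ and $v>0$. ∎

Now let $\delta=\min\{\alpha\kappa,1-\kappa\}$. For $D\ge1$ put

$$\psi(x)=e^{-\kappa x}-De^{-(\kappa+\delta)x}.$$

This function has its maximum $d>0$ at $x_D=\frac1\delta\ln\frac{(\kappa+\delta)D}{\kappa}>0$, and $d\le e^{-\kappa x_D}\to0$ as $D\to\infty$. Define $U^-=d$ for $x\le x_D$ and $U^-=\psi$ for $x\ge x_D$. Then $U^-\in C^1(\mathbb R)$ and $0<U^-\le U^+$.

**Lemma 4.2** (Sub-solutions). *For all large $D$, independently of $u$, we have $\mathcal A[\psi;v]\ge0$ on $[x_D,\infty)$ and $\mathcal A[d;v]\ge0$ on $\mathbb R$.*

*Proof.* Let $\beta=\min\{\delta,\gamma\kappa\}<1$. Then $u^\gamma\le M^\gamma e^{-\beta x}$ on $\mathbb R$, so Lemma 2.1 gives

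$$|v'|\le v\le \frac{M^\gamma e^{-\beta x}}{1-\beta^2}.$$

For $x\ge x_D$ we have $0<\psi\le e^{-\kappa x}\le1$ and $|\psi'|\le e^{-\kappa x}$. Hence

$$\mathcal A[\psi;v]\ge D\delta\Big(\frac1\kappa-\kappa-\delta\Big)e^{-(\kappa+\delta)x}-\frac{|\chi|(m+1)M^\gamma}{1-\beta^2}e^{-(m\kappa+\beta)x}-(1+|\chi|)e^{-(1+\alpha)\kappa x}.$$

The first coefficient is positive because $\kappa+\delta\le1$. Since $(m+\gamma)\kappa\ge(1+\alpha)\kappa\ge\kappa+\delta$, both $m\kappa+\beta$ and $(1+\alpha)\kappa$ are at least $\kappa+\delta$. So the right side is positive for large $D$.

Finally, $d\le1$ and $0\le v\le M^\gamma$ give

$$\mathcal A[d;v]\ge d\big(1-\chi_+M^\alpha-(1+|\chi|)d\big),$$

which is positive for large $D$. ∎

### 4.2 Proof of Theorem 1.1

Fix $D$ as in Lemma 4.2. The proof has four steps.

**Step 1.** *A fixed point.* Give $C(\mathbb R)$ the topology of locally uniform convergence, and let

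$$\mathcal E=\{u\in C(\mathbb R):U^-\le u\le U^+\}.$$

For $u\in\mathcal E$ set

$$v=K*u^\gamma,\qquad g=2u-u^{1+\alpha},\qquad j=cu-\chi u^mv',$$

$$w=K*g+(K*j)',\qquad \mathcal Tu=\min\{U^+,\max\{U^-,w\}\}.$$

By (2.1), $w\in C^1$ and $w'+j=(K*g)'+K*j$. Thus $w'+j\in C^1$, and

$$(w'+j)'+u(1-u^\alpha)=w-u.\tag{4.2}$$

By Lemma 2.1(1), $w$ and $w'$ are bounded uniformly in $u\in\mathcal E$. So $\mathcal T(\mathcal E)\subset\mathcal E$ is uniformly Lipschitz, and hence relatively compact by the Arzelà–Ascoli theorem. By Lemma 2.1(4), $\mathcal T$ is continuous.

The Schauder–Tychonoff theorem states that a continuous map of a nonempty closed convex subset of a Fréchet space into a compact subset of itself has a fixed point. We fix $u\in\mathcal E$ with $\mathcal Tu=u$.

**Step 2.** *The cut-off is inactive.* Suppose that $u$ equals a positive $C^2$ function $\varphi$ on an open interval. There $j\in C^1$ and $w\in C^2$, and (4.1) and (4.2) give

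$$(w-\varphi)''=(w-\varphi)-\mathcal A[\varphi;v].\tag{4.3}$$

Let $z=w-U^+$. On an interval where $z>0$ we have $u=U^+$. By (4.3) and Lemma 4.1, $z''\ge z>0$ there, except at the corner of $U^+$, where $z'$ jumps upward. So $z$ is strictly convex on that interval, and Lemma 2.2 gives $w\le U^+$.

Now let $z=U^--w$, which is $C^1$. On an interval where $z>0$ we have $u=U^-$. By (4.3) and Lemma 4.2, $z''\ge z>0$ there, except possibly at $x_D$. Lemma 2.2 gives $w\ge U^-$.

Therefore $u=w$. In particular $u$ is positive and $C^1$, so $j\in C^1$ and then $u\in C^2$. By (4.2), the pair $(U,V):=(u,v)$ solves (1.2).

**Step 3.** *The tail and the strict bounds.* For $x\ge x_D$ we have

$$0\le e^{-\kappa x}-U\le De^{-(\kappa+\delta)x}.$$

Since $\kappa+\delta=\min\{(1+\alpha)\kappa,1\}$, this gives (1.5). Together with Lemma 2.1(3), it also gives $(U,V)(+\infty)=(0,0)$.

Suppose that $U(x_0)=U^+(x_0)$ for some $x_0$. Then $U$ touches $\varphi=e^{-\kappa x}$ or $\varphi=M$ from below at $x_0$, and so $0=\mathcal A[U;V]\le\mathcal A[\varphi;V]$ at that point. By Lemma 4.1, this is possible only if $\chi=0$ and $\varphi=1$. In that case $U(x_0)=1$ and $U'(x_0)=0$, so uniqueness for ordinary differential equations gives $U\equiv1$, which is false. This proves (1.4).

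**Step 4.** *The limit at $-\infty$.* Let $a$ and $b$ be the lower and upper limits of $U$ at $-\infty$, so that $0<d\le a\le b\le M$. By Lemma 2.1(3), the limit points of $V$ at $-\infty$ lie in $[a^\gamma,b^\gamma]$.

Suppose that $a<b$. Then $U$ tends to $b$ along a sequence of local maxima going to $-\infty$, and to $a$ along a sequence of local minima going to $-\infty$. Passing to the limit in (3.1) along these sequences gives

$$b^\alpha-1\le\chi_+b^{m-1}(b^\gamma-a^\gamma),\qquad 1-a^\alpha\le\chi_+b^{m-1}(b^\gamma-a^\gamma).\tag{4.4}$$

If $\chi_+>0$, then $\alpha=m+\gamma-1$, and so $b^{m-1}(b^\gamma-a^\gamma)\le b^\alpha-a^\alpha$. In all cases, adding the two inequalities yields

$$b^\alpha-a^\alpha\le2\chi_+(b^\alpha-a^\alpha).$$

This is impossible because $2\chi_+<1$. Hence $a=b$.

The function $U'+j$ is bounded, and by (4.2) its derivative tends to $-a(1-a^\alpha)$ at $-\infty$. This limit must vanish, so $a=1$. Thus (1.3) holds. Under (H1), monotonicity follows from Proposition 1.1. ∎

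## 5 Uniqueness and stability of traveling waves

### 5.1 Stability and proof of Theorem 1.2

Write the first equation of (1.6) as

$$u_t=u_{xx}+pu_x+qu,\qquad p=c-\chi mu^{m-1}v_x,\qquad q=1-u^\alpha-\chi u^{m-1}(v-u^\gamma).\tag{5.1}$$

The coefficients $p$ and $q$ are bounded on any time strip on which $u$ is bounded. We use two standard facts about such linear equations [9]. First, the weak and strong maximum principles hold for bounded solutions. Second, the interior $L^p$ and Schauder estimates show that $u,u_t,u_x,u_{xx}$ are bounded and uniformly Hölder continuous on such a strip, at positive distance from its initial time.

Below, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. The proof has four steps.

**Step 1.** *An upper bound.* Let $y$ solve $y'=y(1-(1-\chi_+)y^\alpha)$ with $y(0)=1+\sup u(0,\cdot)$. Then $y(t)\to M$. Put $\zeta=u-y$ and $\omega(t)=\sup_x\zeta_+$.

Since $0\le v\le\sup_xu^\gamma$, on a finite time interval we have

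$$qu\le u(1-(1-\chi_+)u^\alpha)+C(\sup\nolimits_xu-u).$$

So $\zeta_t-\zeta_{xx}-p\zeta_x\le C\omega(t)$ wherever $\zeta>0$. The maximum principle gives $\omega(t)\le C\int_0^t\omega$. Hence $\omega=0$, that is, $u\le y$.

Fix $N>M$ so close to $M$ that $c\theta>\theta^2+(1+|\chi|B_N/2)^2$, and that $\chi_+N^\alpha<1$ if $\chi<\frac12$. Fix $T>0$ such that $u\le N$ for $t\ge T$.

**Step 2.** *An energy inequality.* Let $z=u-U$ and $F=(u^m-U^m)v_x+U^m(v-V)_x$. Then

$$z_t=z_{xx}+cz_x+z-(u^{1+\alpha}-U^{1+\alpha})-\chi F_x .$$

Let $\phi$ be piecewise linear with finitely many pieces, with $|\phi'|\le\theta$ and $\phi(-\infty)=-\infty$. Put $Z=e^\phi z$, $H=e^\phi|F|$ and $K_\theta(x)=e^{\theta|x|}K(x)$, so that $\int K_\theta=1/(1-\theta)$. For $t\ge T$, Lemma 2.1(1) gives

$$H\le mN^{m-1}v\,|Z|+\gamma N^{\gamma-1}U^m\,(K_\theta*|Z|).\tag{5.2}$$

By Young's inequality, $\|H\|\le B_N\|Z\|$. On $[0,T]$ the same holds with a larger $N$.

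Multiply the equation for $z$ by $e^{2\phi}z$ and integrate by parts. Since $z(u^{1+\alpha}-U^{1+\alpha})\ge0$, we obtain

$$\begin{aligned}\frac12\frac d{dt}\|Z\|^2&\le-\|Z_x\|^2+\int(\phi'^2-c\phi'+1)Z^2+|\chi|\int H(|Z_x|+|Z|)\\&\le\int(\phi'^2-c\phi')Z^2+\Big\||Z|+\frac{|\chi|}2H\Big\|^2.\end{aligned}\tag{5.3}$$

To justify this, first use $\phi_n=\min\{\phi,n-\theta x\}$, for which $e^{\phi_n}$ decays exponentially at both ends. Gronwall's inequality gives bounds independent of $n$. So if $Z(0)\in L^2$, then $\|Z(t)\|$ is locally bounded in $t$. By dominated convergence, the final inequality in (5.3) then holds for $\phi$ in time-integrated form, which is how we use it. In particular, $e^{\eta x}z(T)\in L^2$.

**Step 3.** *Proof of (1).* For large $X$, take

$$\phi=\min\{\theta(x-X),\ \eta(x-X)\},\qquad E(t)=\|Z(t)\|^2.$$

The slope of $\phi$ is $\theta$ for $x<X$ and $\eta$ for $x>X$. Moreover,

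$$E(T)\le e^{-2\eta X}\|e^{\eta x}z(T)\|^2\to0\qquad\text{as }X\to\infty.$$

In this step $t\ge T$, and constants $C$ do not depend on $X$ or $t$. For $x>X$ we have $e^\phi\ge1$, and so

$$v\le V+\gamma N^{\gamma-1}K_\theta*|Z|\le V+CE^{1/2}.$$

Split the right side of (5.2) as $H_0+H_1$. Here $H_0$ consists of the first term for $x<X$, together with the part of $\int K_\theta(x-x')|Z(x')|\,dx'$ in which both $x<X$ and $x'<X$. Then $H_0$ vanishes for $x>X$, and

$$\|H_0\|\le B_N\|Z\|_{L^2(-\infty,X)}.$$

Every other pair $(x,x')$ has $x>X/2$ or $|x-x'|\ge X/2$. Hence

$$\|H_1\|\le C\varepsilon\|Z\|,\qquad\varepsilon=E^{1/2}+\sup_{x>X/2}(U^m+V)+e^{-(1-\theta)X/2}.$$

Now (5.3) gives

$$\frac12E'\le\Big[\theta^2-c\theta+\Big(1+\frac{|\chi|B_N}2\Big)^2\Big]\int_{-\infty}^XZ^2+\big[\eta^2-c\eta+1\big]\int_X^\infty Z^2+C(\varepsilon+\varepsilon^2)E.$$

The first bracket is negative by the choice of $N$, and the second because $\kappa<\eta<1$. So there are $\lambda,E_0>0$ such that, for all large $X$, we have $E'\le-\lambda E$ while $E\le E_0$.

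Fix such an $X$ with $E(T)<E_0$. The bound $E'\le CE$ holds in any case and excludes upward jumps, so $E$ never reaches $E_0$. Thus $E$ is nonincreasing and integrable on $[T,\infty)$, and $E(t)\to0$.

It follows that $\int_{-\ell}^\infty e^{2\eta x}z^2\to0$ for each $\ell$. The integral over $(-\infty,-\ell)$ is at most $N^2e^{-2\eta\ell}/(2\eta)$. This proves (1).

**Step 4.** *Proof of (2).* By (1) and the bound on $z_x$, we have $z\to0$ uniformly on each half-line $[-\ell,\infty)$. Choose $T_1\ge T$ such that $u(t,0)\ge U(0)/2$ for $t\ge T_1$.

By assumption, $u(0,x)\ge d_0>0$ on some half-line $x\le-\ell$. For large $C$, the function $d_0e^{-Ct}(1-e^{x+\ell+Ct})_+$ is a sub-solution of (5.1) on $[0,T_1]$, and it lies below $u$ at $t=0$. Also $u>0$ for $t>0$. Hence $\inf_{x\le0}u(T_1,x)>0$.

For $t\ge T_1$ we have $q\ge1-\chi_+N^\alpha-(1+|\chi|)u$ where $u\le1$. So $q>0$ where $u$ is small. The maximum principle then gives $u\ge d_1$ on $[T_1,\infty)\times(-\infty,0]$ for some $d_1>0$.

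Let $a$ and $b$ be the lower and upper limits of $u$ as $t\to\infty$ and $x\to-\infty$ jointly. Then $d_1\le a\le b$. Translate $u$ along a sequence realizing $b$. A subsequence converges locally in $C^{1,2}$ to a solution of (1.6) on $\mathbb R^2$. This solution takes values in $[a,b]$, has its signal in $[a^\gamma,b^\gamma]$, and equals $b$ at the origin.

At the origin $u_t=u_x=0$ and $u_{xx}\le0$, which gives the first inequality in (4.4). A sequence realizing $a$ gives the second. As in Section 4, these force $a=b$, and they then read $b^\alpha\le1\le a^\alpha$. So $a=b=1$. Since $U(-\infty)=1$, this proves (2). ∎

### 5.2 Uniqueness and proof of Theorem 1.3

Let $(U_1,V_1)$ and $(U_2,V_2)$ be the two waves, and choose $\eta$ with $\kappa<\eta<\min\{\kappa_1,\theta\}$. By (1.4) and (1.5), $e^{\eta x}(U_2-U_1)\in L^2(\mathbb R)$.

Apply Theorem 1.2(1) to the wave $(U_1,V_1)$ and the stationary solution $(U_2,V_2)$ of (1.6). The quantity $\|e^{\eta x}(U_2-U_1)\|$ is independent of $t$ and tends to zero. Hence $U_1=U_2$, and then $V_1=V_2$. ∎
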